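# A short proof that pseudorandom graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le d/120$ is Hamiltonian. This contains the theorem of Ferber, Han, Mao and Vershynin, which assumes that $\lambda\le d/70000$, $d\ge\log^6 n$ and $n$ is large. The proof uses Pósa rotations and an extremal choice of a cycle and a disjoint path. It needs no probability, absorbers or sorting networks.

## 1. Introduction

An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose adjacency matrix has second largest singular value at most $\lambda$.

### Previous results

Krivelevich and Sudakov [9] conjectured that such a graph is Hamiltonian whenever $\lambda/d$ is at most a small absolute constant. They proved this for $\lambda/d\le(\log n)^{-1+o(1)}$. Glock, Munhá Correia and Sudakov [6] improved the bound to $c(\log n)^{-1/3}$ and settled the case of polynomially large $d$. Ferber, Han, Mao and Vershynin then proved the following.

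**Theorem A** ([4, Theorem 1.2]). *For sufficiently large $n$, every $(n,d,\lambda)$-graph with $\lambda\le d/70000$ and $d\ge\log^6 n$ is Hamiltonian.*

I know of four proofs of this statement, up to the value of the constant.

- The proof in [4] uses norm estimates for random submatrices to cover most of the graph by paths. It joins these paths using the sorting network embedding of Hyde, Morrison, Müyesser and Pavez-Signé [8].
- Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [3] independently proved the full conjecture. More generally, they proved that $K$-expanders, defined in Section 4, are Hamiltonian for sufficiently large $K$. They develop a theory of rotations of linear forests and also embed a sorting network.
- Bradač and Janzer [2] allow $\lambda\le(1-\varepsilon)d$ when $d\ge(\varepsilon^{-1}\log n)^{10^9}$. They use absorbers and a connecting lemma based on random walks.
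- Müyesser [10] gave a shorter proof of that result, valid for $d\ge K\varepsilon^{-6}\log^3 n$ with $K$ a large constant. It uses the matrix Bernstein inequality, Haxell's hypergraph matching theorem, and Hamilton routers, which are a simplified form of sorting network.

### What is new

We prove the following theorem from first principles. Here $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$.

**Theorem 1.** *Let $m\ge1$ be an integer, and let $G$ be a graph on $n\ge60m$ vertices such that*

**(E)** *$|N(X)|\ge2|X|$ for every set $X$ of fewer than $m$ vertices;*

**(J)** *any two disjoint sets of at least $m$ vertices are joined by an edge.*

*Then $G$ is Hamiltonian.*

The expander mixing lemma then gives Theorem A, with a better constant and without the assumptions that $d$ and $n$ are large.

**Corollary 2.** *Every $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le d/120$ is Hamiltonian.*

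In Section 4 we also deduce the almost regular version of Theorem A [4, Theorem 7.1], and the expander theorem of [3] with $K=60$. Theorem 1 strengthens the latter, since it requires expansion only by a factor of $2$. Our argument does not reach the range where $\lambda$ is close to $d$, which is treated in [2, 10].

The main contribution is the simplicity of the proof. Each of the four proofs above covers the graph by many paths and embeds a special structure to join them. We need neither step.

### The idea

The classical rotation–extension method closes a path into a cycle and then uses connectivity to find a longer path. Closing is the hard step, because rotations at the two ends of a path interfere with each other.

We keep a spare cycle alongside the path. Any long cycle can be opened so that its two ends move independently, and it can then be used to close the path. We spend at most half of the spare cycle in this way. We then regrow the spare cycle, one vertex at a time, by taking end vertices from the path. Regrowing preserves the total number of covered vertices, while closing lets us increase it.

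Several ingredients are borrowed, and we prove all of them here. Lemma 3 is due to Pósa [11]. The idea of rotating two ends in separate parts of the graph appears in [9, 7, 6, 3]. The tight-set argument in Lemma 6 follows Friedman and Pippenger [5]. The depth-first search in Section 3 is from Ben-Eliezer, Krivelevich and Sudakov [1]. To my knowledge, the counting argument in Lemma 4 and the regrowing of the spare cycle are new.

## 2. Lemmas

In Sections 2 and 3, $G$ satisfies the hypotheses of Theorem 1 and has vertex set $V$. Write $N[X]=X\cup N(X)$. We often use (J) in the following form:

$$\text{if } |X|\ge m, \text{ then fewer than } m \text{ vertices lie outside } N[X].\tag{1}$$

For a path or cycle $P$, we write $|P|$ for its number of vertices. For a path $P$ and $X\subseteq V(P)$, let $N_P[X]$ consist of $X$ and its neighbours along $P$. Thus $|N_P[X]|\le3|X|$.

### Rotations

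Every path has a designated first vertex. If $u_1\dots u_k$ is a path and $u_iu_k$ is an edge of $G$, then *rotating* along this edge gives the path
$$u_1\dots u_i\,u_k\,u_{k-1}\dots u_{i+1}.$$
It has the same vertex set and the same first vertex. The only edge that can be lost is $u_iu_{i+1}$, which contains the new last vertex. We allow $i=k-1$, in which case nothing changes.

Let $R(P)$ be the set of last vertices of the paths obtainable from $P$ by zero or more rotations. Call $P$ *flexible* if $|R(P)|\ge m$.

**Lemma 3** (Pósa). *Let $P$ be a path and let $R=R(P)$. Then $N[R]\cap V(P)\subseteq N_P[R]$, and $|N_P[R]|<3|R|$.*

*Proof.* Suppose that $y\in V(P)\setminus N_P[R]$ is adjacent to some $x\in R$. The edges of $P$ at $y$ have no end in $R$, so they are never lost in a sequence of rotations. Also, $y$ is never the last vertex, so its degree in the path never changes. Hence $y$ has the same neighbours along every rotated path as along $P$.

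Take a rotated path ending at $x$, and rotate it along $yx$. The new last vertex belongs to $R$ and is a neighbour of $y$ along $P$, a contradiction.

The inequality is strict because $R$ contains the last vertex of $P$, which has at most one neighbour along $P$. ∎

**Lemma 4.** *For every path $P=v_1\dots v_k$ with $k\ge16m$, there is an index $i$ such that both $v_1v_2\dots v_i$ and $v_kv_{k-1}\dots v_{i+1}$ are flexible.*

*Proof.* Consider the indices $i$ with $7m\le i\le k-7m$. There are more than $2m$ of them. Put $R_i=R(v_1\dots v_i)$, and call $i$ *bad* if $|R_i|<m$.

Suppose that at least $m$ indices are bad. Since $v_i\in R_i$, the sets $R_i$ with $i$ bad together cover at least $m$ vertices. Adding them one at a time, we obtain a union $X$ of some of them with $m\le|X|<2m$. Applying Lemma 3 to each set in this union gives
$$N[X]\cap\{v_1,\dots,v_{7m}\}\subseteq N_P[X].$$
The right side has fewer than $6m$ elements. So more than $m$ vertices lie outside $N[X]$, contradicting (1).

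Thus $v_1\dots v_i$ fails to be flexible for fewer than $m$ of our indices. By symmetry, the same holds for $v_k\dots v_{i+1}$. Some index therefore works for both. ∎

### Links

Call a set $S\subseteq V$ a *link* if it contains disjoint sets $A$ and $B$, each of size at least $m$, such that for all $a\in A$ and $b\in B$ there is a path from $a$ to $b$ with vertex set exactly $S$. We call $A$ and $B$ its *end sets*. By (J), there is an edge between them. Hence every link with at least three vertices is the vertex set of a cycle.

**Lemma 5.** *Let $C$ be a cycle.*

*(a) If $|C|\ge16m$, then $V(C)$ is a link.*

*(b) If $|C|=32m$, then $V(C)$ is the disjoint union of two links.*

*Proof.* If $Q$ and $Q'$ are disjoint flexible paths whose first vertices are adjacent, then $V(Q)\cup V(Q')$ is a link with end sets $R(Q)$ and $R(Q')$. Indeed, we can rotate the two paths separately and then join their first vertices.

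(a) Write $C=v_1\dots v_kv_1$. Lemma 4 splits $v_1\dots v_k$ into two flexible paths, whose first vertices $v_1$ and $v_k$ are adjacent.

(b) Write $C=u_1\dots u_kw_1\dots w_ku_1$ with $k=16m$. Apply Lemma 4 to $u_1\dots u_k$ and to $w_1\dots w_k$. This partitions $V(C)$ into four flexible paths with first vertices $u_1,u_k,w_1,w_k$. Pair them using the edges $u_kw_1$ and $w_ku_1$. ∎

### A small set that preserves expansion

**Lemma 6.** *There is a set $W\subseteq V$ with $|W|<7m$ such that*
$$|N(X)\cap W|\ge2|X|\quad\text{for all } X\subseteq V \text{ with } |X|<m.\tag{2}$$

*Proof.* By (E), the set $V$ satisfies (2). Let $W$ be a minimal set satisfying (2), and suppose that $|W|\ge7m$. Put
$$f(X)=|N(X)\cap W|-2|X|=|N[X]\cap W|-|X\cap W|-2|X|.$$
Then $f(X)\ge0$ when $|X|<m$. When $m\le|X|\le2m$, (1) gives $f(X)>|W|-m-3|X|\ge0$. Since $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$, we also have
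$$f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y).$$

Call $X$ *tight* if $|X|<m$ and $f(X)=0$; the empty set is tight. If $X$ and $Y$ are tight, the last inequality gives $f(X\cup Y)\le0$. As $|X\cup Y|<2m$, this forces $X\cup Y$ to be tight. So the union $T$ of all tight sets is tight, and $|N[T]\cap W|\le3|T|<|W|$.

Delete from $W$ a vertex outside $N[T]$. This leaves $f$ unchanged on tight sets, and lowers it by at most $1$ on all other sets. Hence (2) still holds, contradicting minimality. ∎

Fix such a set $W$ from now on.

**Lemma 7.** *Let $S\subseteq V\setminus W$ with $|S|\le32m$. Then $G-S$ is connected, and every longest path $P$ in $G-S$ satisfies $|R(P)|>9m$.*

*Proof.* The vertex set $X$ of any component of $G-S$ has $N(X)\cap W=\varnothing$, so $|X|\ge m$ by (2). By (J), there is only one component.

Let $R=R(P)$. No path obtained by rotating $P$ can be extended in $G-S$, so $N[R]\setminus S\subseteq V(P)$. Lemma 3 therefore gives $|N[R]\setminus S|<3|R|$. In particular, $|N(R)\cap W|<2|R|$, so $|R|\ge m$ by (2). Now (1) gives
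$$3|R|>|N[R]\setminus S|>n-m-32m\ge27m.\qquad∎$$

## 3. Proof of Theorem 1

Call a cycle $C$ *spare* if it avoids $W$ and $16m\le|C|\le32m$.

**Step 1: a spare cycle exists.** Run depth-first search in $G-W$. That is, maintain a partition of $V\setminus W$ into a path $Q$, a set $U$ of unvisited vertices and a set $D$ of finished vertices. Start with $U=V\setminus W$, and repeat the following.

- If $Q$ is empty, move any vertex of $U$ to $Q$.
- Otherwise, if the last vertex of $Q$ has a neighbour in $U$, move that neighbour to the end of $Q$.
- Otherwise, move the last vertex of $Q$ to $D$.

There is never an edge between $D$ and $U$. When $|D|$ reaches $m$, (J) gives $|U|<m$, so $|Q|>n-9m>18m$. Take a subpath of $Q$ with $18m$ vertices. By (J), there is an edge between its first $m$ vertices and its last $m$ vertices. This edge creates a spare cycle.

**The extremal choice.** Choose a spare cycle $C$ and a path $P$ disjoint from it so that

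1. $|C|+|P|$ is as large as possible;
2. subject to this, $|C|$ is as large as possible.

Then $P$ is a longest path in $G-V(C)$, and so is every other path with the same vertex set. By Lemma 7,
$$|R(P')|>9m\quad\text{for every path } P' \text{ with } V(P')=V(P).\tag{3}$$

**Step 2: $|C|=32m$.** By Lemma 5(a), $V(C)$ is a link. Let $A$ and $B$ be its end sets. Fewer than $7m$ vertices lie in $W$, fewer than $m$ lie outside $N[A]$, and fewer than $m$ lie outside $N[B]$. By (3), some $x\in R(P)\setminus W$ therefore has neighbours $a\in A$ and $b\in B$.

Joining $x$ to both ends of an $a$–$b$ path with vertex set $V(C)$ gives a cycle $C'$ on $V(C)\cup\{x\}$. Rotating $P$ until it ends at $x$, and then deleting $x$, gives a path $P'$ on $V(P)\setminus\{x\}$. We have $|C'|+|P'|=|C|+|P|$ and $|C'|=|C|+1$. By the extremal choice, $C'$ is not spare. Since $C'$ avoids $W$, it follows that $|C|=32m$.

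**Step 3: for every link $S\subseteq V(C)$, there is a cycle with vertex set $V(P)\cup S$.** Let $A$ and $B$ be the end sets of $S$. By (3) and (J), there is an edge $xa$ with $x\in R(P)$ and $a\in A$. Rotate $P$ until it ends at $x$, and reverse it to obtain a path $P'$ with first vertex $x$. By (3) and (J) again, there is an edge $yb$ with $y\in R(P')$ and $b\in B$.

There is an $x$–$y$ path with vertex set $V(P)$, and an $a$–$b$ path with vertex set $S$. Together with $xa$ and $yb$, they form the required cycle.

**Step 4: $V(C)\cup V(P)=V$.** By Step 2 and Lemma 5(b), we can partition $V(C)$ into links $S_1$ and $S_2$ with $|S_1|\ge|S_2|$. Then $|S_1|\ge16m$, so $S_1$ is the vertex set of a spare cycle $C_1$. By Step 3, there is a cycle $Z$ with vertex set $V(P)\cup S_2$.

Suppose that $V(C)\cup V(P)\ne V$. Then $Z$ does not span $G-S_1$. This graph is connected by Lemma 7, so it has a vertex outside $Z$ with a neighbour on $Z$. Opening $Z$ at that neighbour gives a path $P_1$ in $G-S_1$ with $|Z|+1$ vertices. But then
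$$|C_1|+|P_1|=|S_1|+|S_2|+|P|+1>|C|+|P|,$$
contradicting the extremal choice.

Finally, apply Step 3 to the link $S=V(C)$. By Step 4, the resulting cycle is a Hamilton cycle. ∎

## 4. Consequences

Let $M$ be the adjacency matrix of a graph $G$ with vertex set $V$, and let $s_2$ denote the second largest singular value. For $X,Y\subseteq V$, put $e(X,Y)=\mathbf 1_X^{\mathsf T}M\mathbf 1_Y$.

If $G$ has an edge $uv$, the vectors $\mathbf 1_{\{u\}}\pm\mathbf 1_{\{v\}}$ have Rayleigh quotients $\pm1$. So $M$ has an eigenvalue at least $1$ and an eigenvalue at most $-1$, and therefore $s_2(M)\ge1$.

### Regular graphs

*Proof of Corollary 2.* Since $\lambda\ge1$, we have $n>d\ge120$. Set $m=\lfloor n/60\rfloor$, so that $n/120<m\le n/60$. The matrix $M-\frac dn\mathbf 1\mathbf 1^{\mathsf T}$ has operator norm at most $\lambda$. This gives the usual mixing inequality
$$\Bigl|e(X,Y)-\frac dn|X||Y|\Bigr|\le\frac d{120}\sqrt{|X||Y|}.$$

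If $e(X,Y)=0$, this inequality gives $\sqrt{|X||Y|}\le n/120<m$. So (J) holds.

Suppose that $X$ violates (E), and put $Y=N[X]$. Then $X$ is nonempty and $|Y|<3|X|<n/20$. Hence
$$d|X|=e(X,Y)\le d|X|\Bigl(\frac1{20}+\frac{\sqrt3}{120}\Bigr)<d|X|,$$
a contradiction. So (E) holds, and Theorem 1 applies. ∎

This completes the proof of Theorem A. The rest of the section gives two further consequences.

### Almost regular graphs

Theorem 7.1 of [4] extends Theorem A to graphs whose degrees lie in $[(1-\gamma)d,(1+\gamma)d]$, where $\gamma\le1/400$. The next corollary contains that result. For such graphs, it requires only $s_2(M)\le d/121$.

**Corollary 8.** *Let $G$ have minimum degree $\delta\ge1$ and maximum degree $\Delta\le10\delta$. If $s_2(M)\le\delta^2/(120\Delta)$, then $G$ is Hamiltonian.*

*Proof.* Since $s_2(M)\ge1$, the number $n$ of vertices satisfies $n>\delta\ge120$. Again set $m=\lfloor n/60\rfloor>n/120$. Put $\rho=\Delta/\delta$ and $\mu=1/(120\rho)$. Let $D$ be the diagonal matrix of degrees, and let $\operatorname{vol}X$ be the sum of the degrees in $X$.

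The symmetric matrix $\bar M=D^{-1/2}MD^{-1/2}$ has the unit eigenvector $z=D^{1/2}\mathbf 1/\sqrt{\operatorname{vol}V}$, with eigenvalue $1$. Moreover,
$$s_2(\bar M)\le\|D^{-1/2}\|^2s_2(M)\le\mu<1.$$
Hence $\|\bar M-zz^{\mathsf T}\|\le\mu$. Applying this to the vectors $D^{1/2}\mathbf 1_X$ and $D^{1/2}\mathbf 1_Y$ gives
$$\Bigl|e(X,Y)-\frac{\operatorname{vol}X\,\operatorname{vol}Y}{\operatorname{vol}V}\Bigr|\le\mu\sqrt{\operatorname{vol}X\,\operatorname{vol}Y}.$$

If $X$ and $Y$ violate (J), then
$$\delta m\le\sqrt{\operatorname{vol}X\,\operatorname{vol}Y}\le\mu\operatorname{vol}V\le\delta n/120,$$
a contradiction.

If $X$ violates (E), put $Y=N[X]$. Then $e(X,Y)=\operatorname{vol}X$ and $|Y|<3|X|<n/20$. Dividing the mixing inequality by $\operatorname{vol}X$ gives
$$1\le\frac{\operatorname{vol}Y}{\operatorname{vol}V}+\mu\sqrt{\frac{\operatorname{vol}Y}{\operatorname{vol}X}}\le\frac\rho{20}+\mu\sqrt{3\rho}\le\frac12+\frac{\sqrt3}{120},$$
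again a contradiction. So Theorem 1 applies. ∎

### Expanders

Following [3], a graph on $n\ge3$ vertices is a *$K$-expander* if $|N(X)|\ge K|X|$ whenever $|X|<n/(2K)$, and any two disjoint sets of at least $n/(2K)$ vertices are joined by an edge.

**Corollary 9.** *Every $K$-expander with $K\ge60$ is Hamiltonian.*

*Proof.* Conditions (E) and (J) hold with $m=\lceil n/(2K)\rceil$. If $m=1$, then (J) says that the graph is complete. Otherwise $m\le n/K\le n/60$, and Theorem 1 applies. ∎
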